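\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{es}{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\T}{\mathcal T}
\newcommand{\Tbar}{\overline{\mathcal T}}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The Deligne--Mumford modular operad is cellular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mbar_{g,n}$ be the moduli space of stable curves of genus $g$ with $n$ marked points. We prove that these orbifolds have finite $\Sigma_n$-invariant cell decompositions such that every gluing map takes a product of cells onto a cell. In genus zero this settles a conjecture of Rossi and Salvatore. For $n\geq1$ we describe the spaces together with all their gluing maps by explicit piecewise linear conditions on metric ribbon graphs, and the cells can be taken from this description. The cellular chains form the Feynman transform of a finite dimensional chain model of the Gravity modular operad. This extends chain level Koszul duality between cellular models to every genus.
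\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Mbar_{g,n}$ be the Deligne--Mumford compactification of the moduli space $\M_{g,n}$ of Riemann surfaces of genus $g$ with $n$ marked points. Joining two marked points into a node gives maps
\[
\Mbar_{g_1,n_1+1}\times\Mbar_{g_2,n_2+1}\to\Mbar_{g_1+g_2,n_1+n_2},\qquad \Mbar_{g,n+2}\to\Mbar_{g+1,n},
\]
which make the collection $\Mbar$ a modular operad \cite{GK}. Its homology governs cohomological field theories, and in genus zero it is the Hypercommutative operad. The homology of the open moduli spaces forms the Gravity operad, and in genus zero the two are Koszul dual \cite{Ge}.

Rossi and Salvatore \cite{RS} lifted this duality to chains by decomposing $\Mbar_{0,n+1}$ into cells labelled by trees of cacti. Their decompositions depend on weights and do not fit together under gluing. They conjectured that the genus zero operad is cellular \cite[Paragraph 7.3]{RS}, and they identified the difficulty: the product cell structure of the boundary has to be extended to the interior. Invariant triangulations do not achieve this. A symmetry that exchanges two components of a stable curve acts non-trivially on a product cell $\sigma\times\sigma$, so fixed loci cannot be subcomplexes.

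\medskip
In this paper we prove the conjecture in this strong form, and in all genera.
\begin{enumerate}
\item The orbifolds $\Mbar_{g,n}$, for all $g,n\geq0$ with $2g-2+n>0$, have finite $\Sigma_n$-invariant cell decompositions in which each gluing map takes a product of cells onto a cell. In genus zero they are regular CW-decompositions (Theorem \ref{thm:cells}).
\item The part of $\Mbar$ with $n\geq1$ is isomorphic, as a modular operad of topological orbifolds, to an explicit operad of ribbon surfaces (Theorem \ref{thm:iso}). On this part the cells can be obtained by triangulating rational polyhedra of ribbon graphs.
\item The cellular chains are a model for the singular chains of $\Mbar$, and they are the Feynman transform of a finite dimensional model of the Gravity modular operad. This holds over $\Q$, and over $\Z$ in genus zero (Theorems \ref{thm:model} and \ref{thm:koszul}).
\end{enumerate}

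The operad in (2) is short to describe. Cut a bordered surface along a system of curves $\Gamma$, put a metric ribbon graph on each piece, and join the pieces by cylinders with twists and with heights in $(0,2]$. The boundary circles of the surface have length $1$. A connected subsurface $B$ of complexity $\xi$, whose boundary does not cross $\Gamma$, is given the weight
\[
\omega(B)=\max\Big\{\tfrac12\,4^{-\xi}\,\ell(\partial B),\ (1+4^{-\xi})\,H(B)\Big\},
\]
where $H(B)$ is the largest height of a cylinder inside $B$. For every curve $\gamma$ that does not cross $\Gamma$ we require
\[
\ell(\gamma)\ \geq\ \min\{1,\ \omega(B):\gamma\text{ is interior to }B\},
\]
with equality for the cylinders. A cylinder of height $2$ loses its twist and plays the role of a node. The operad composition inserts such a cylinder.

The ideas are as follows. Ribbon graphs have no collar lemma, since very short curves may cross. The weights are designed so that the curves at which the inequalities are sharp never cross. The same inequalities make sense for metrics of curvature $-1/s^2$. As $s$ runs from $0$ to $\infty$ they give a locally trivial family that joins ribbon graphs to stable curves, and we trivialize this family compatibly with gluing. The operadic cells are then dual to a decomposition by products of simplices and discs.

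Several ingredients come from earlier work. The passage to dual cells, and its link with the bar construction, is the genus zero strategy of \cite{RS}. Collars were used to correct compositions by Salvatore \cite{Sa} for the Fulton--MacPherson operad. Lower bounds on lengths, with equality on cylinders, go back to Zwiebach \cite{Zw}, whose solution is polyhedral in genus zero. The hyperbolic version is due to Costello and Zwiebach \cite{CZ}, and we use it to include $n=0$. Thresholds that depend exponentially on the complexity appear in the truncation of Outer space by Bux, Smillie and Vogtmann \cite{BSV}. The decompositions of \cite{Ko,Lo,Zu,LP} concern quotients or decorated versions of $\Mbar_{g,n}$, and do not give a product structure on its boundary. Chen \cite{Ch} constructed Morse functions on $\Mbar_{g,n}$ that are compatible with the strata. A version of (3) with infinite dimensional complexes of currents is in \cite{GK}.

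\subsection{Two open problems:}
\begin{enumerate}
\item For $n=0$ our cells come from subanalytic triangulations and are not explicit. We do not know a combinatorial description of $\Mbar_g$.
\item In genus zero our cells are not the dual cacti cells of \cite{RS}. We do not determine how small an operadic decomposition can be.
\end{enumerate}

\subsection{Summary of the paper:} Section \ref{sec:back} collects the facts we quote from Teichm\"uller theory. Section \ref{sec:models} defines the ribbon and the hyperbolic model, and Section \ref{sec:deform} identifies both with $\Mbar$. The cells are constructed in Section \ref{sec:cells}, and Koszul duality is deduced in Section \ref{sec:koszul}.

\section{Operads and moduli spaces}\label{sec:back}
\subsection{The Deligne--Mumford modular operad}
All surfaces are compact and oriented, with components of negative Euler characteristic. If $S$ is connected of genus $g$ with $n$ boundary circles, we put $\xi(S)=3g-3+n$. Let $G(S)$ be the group of isotopy classes of orientation preserving homeomorphisms. Let $G_0(S)$ be the subgroup that preserves each component and each boundary circle. A construction is \emph{natural} if it commutes with orientation preserving homeomorphisms of surfaces.

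A \emph{curve} is the isotopy class of an essential non-peripheral simple closed curve. Two curves \emph{cross} if their geometric intersection number is not zero. A \emph{multicurve} $\Gamma$ is a possibly empty set of curves, no two of which cross. We write $S_\Gamma$ for the cut surface and $\Z^\Gamma$ for the group of Dehn twists along $\Gamma$. The spaces and cell structures attached to a disconnected surface are the products of those of its components. For families over a parameter $s$, the product is taken fibrewise.

Let $\widehat\T(S)$ be the Teichm\"uller space of metrics of curvature $-1$ with geodesic boundary, bordified as in \cite{Ha}. Thus the boundary circles and the curves of a multicurve may have length zero, and the twist of a pinched curve, measured in full turns, is remembered. Fenchel--Nielsen coordinates give charts, and $G(S)$ acts properly. The locus where no curve is pinched is a smooth manifold with corners (use shear coordinates), on which the boundary lengths form a submersion.

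Let $\underline\T(S)\subset\widehat\T(S)$ be the locus where all boundary lengths vanish. Its quotient by $G_0(S)$ is the real blow-up of $\Mbar_{g,n}$ considered in \cite{KSV}. Forgetting the twists of the pinched curves gives the augmented Teichm\"uller space $\Tbar(S)$. We have $\Mbar_{g,n}=\Tbar(S)/G_0(S)$, and orbifold charts along the stratum of $\Gamma$ are open subsets of $\Tbar(S)/\Z^\Gamma$ \cite{HK}. The locus where $\Gamma$ is pinched is $\Tbar(S_\Gamma)$, and the inclusions $\Tbar(S_\Gamma)\to\Tbar(S)$ induce the gluing maps.

\begin{defn}\label{def:cell}
A \textbf{cell decomposition} of $\Mbar_{g,n}$ is a $G(S)$-invariant partition of $\Tbar(S)$ into finitely many orbits of cells with two properties:
\begin{itemize}
\item each cell is the interior of an embedded closed ball, whose boundary is a finite union of cells of lower dimension;
\item the stabilizer of a cell acts on it through a finite group.
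\end{itemize}
A family of cell decompositions is \textbf{operadic} if every inclusion $\Tbar(S_\Gamma)\to\Tbar(S)$ maps each product of cells homeomorphically onto a cell.
\end{defn}

\subsection{From hyperbolic metrics to ribbon graphs}
Let $\X(S)$ be the space of pairs $(s,m)$ of the following kind. For $s>0$, $m$ is an isotopy class of metrics of curvature $-1/s^2$ with geodesic boundary. For $s=0$, which we allow only if every component has boundary, $m$ is a class of measured foliations transverse to the boundary. We write $\ell(\alpha)$ for geodesic length when $s>0$ and for intersection number when $s=0$. Boundary circles have positive length. The topology is defined by $s$ and the functions $\ell(\alpha)$.

We call $(s,m)$ \emph{filling} if all curves have positive length. Filling foliations are the same as marked metric ribbon graphs, whose space we denote by $\T^{comb}(S)$. We use three known facts.

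\begin{itemize}
\item[(F1)] Let $\Pi$ be a pants decomposition. On the open set where the curves of $\Pi$ have positive length, there are global coordinates given by $s$, the boundary lengths, and the lengths and twists along $\Pi$. These are Fenchel--Nielsen coordinates for $s>0$ and Dehn--Thurston coordinates for $s=0$. Such open sets cover $\X(S)$. At $s=0$ all coordinate changes and length functions are rational and piecewise linear (PL). See \cite[Expos\'es 6 and 8]{FLP}, applied to the double of $S$, and \cite{ABC}. In particular, cutting along a multicurve $\Gamma$ of curves of positive length is a principal $\R^\Gamma$-bundle over the structures on $S_\Gamma$ with matching boundary lengths.
\item[(F2)] The filling structures form an open set. For bordered surfaces, the spine construction is a natural homeomorphism from this set to $[0,\infty)\times\T^{comb}(S)$. It preserves $s$ and the boundary lengths, does not increase lengths, and is the identity at $s=0$ \cite{BE,Lu,Mo,ABC}. Hence, on a compact set of filling structures, only finitely many curves ever have length below a given bound.
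\item[(F3)] A filling structure has a pants decomposition by curves of length at most $\max\{\ell(\partial S),\,2\pi|\chi(S)|s\}$. For $s>0$ this is Bers' theorem in the form of \cite{Pa}, which also allows cusps. The case $s=0$ follows from (F2).
\end{itemize}

\section{Combinatorial models for the thick part}\label{sec:models}
\subsection{Domains and weights}
Let $S$ be connected with non-empty boundary. A \emph{domain} is either a curve, regarded as an annulus with $\xi=0$, or the isotopy class of a component of some $S_\Gamma$ with $\xi\geq1$. We write $\ell(\partial A)$ for the total length of the boundary circles of $A$, so that $\ell(\partial\gamma)=2\ell(\gamma)$ for a curve. We write $A\prec B$ if $A\neq B$ and $A$ can be isotoped into $B$, but not into a collar of $\partial B$. This implies $\xi(A)<\xi(B)$. Two domains \emph{cross} if their boundaries cross. A curve \emph{meets} $A$ if it cannot be isotoped off $A$.

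Suppose that $A$ and $B$ cannot be made disjoint. Realize them with geodesic boundary, thicken them slightly if they are curves, and shrink them slightly otherwise. The union $A\cup B$, together with the discs in its complement, is a domain $U=A\vee B$ that does not depend on the metric. It has the following properties.
\begin{itemize}
\item[(a)] $\ell(\partial U)\leq\ell(\partial A)+\ell(\partial B)$. Indeed $\partial U$ is made of distinct subarcs of $\partial A$ and $\partial B$. This proves the claim for $s>0$, and the case $s=0$ follows by continuity.
\item[(b)] A curve meets $U$ if and only if it meets $A$ or $B$.
\item[(c)] If $A$ and $B$ cross, then $A\prec U$ and $B\prec U$, since a curve that crosses another curve of $U$ is not peripheral in $U$.
\end{itemize}

\begin{defn}
A \textbf{height function} assigns a number $h_\gamma\in[0,2]$ to every curve, in such a way that its support is a multicurve. Height functions carry the topology of pointwise convergence. Let $H(A)$ be the largest height of a curve that meets $A$, or $0$ if there is none. Given $(s,m)\in\X(S)$ and $h$, put
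\[
\omega(A)=\max\Big\{\tfrac12\,4^{-\xi(A)}\ell(\partial A),\ (1+4^{-\xi(A)})H(A)\Big\},\qquad
c(\gamma)=\inf\{1,\ \omega(B):\gamma\prec B\}.
\]
The triple $(s,m,h)$ is \textbf{taut} if the circles of $\partial S$ have length $1$ and $\omega(\gamma)\geq c(\gamma)$ for every curve $\gamma$, with equality when $h_\gamma>0$.
\end{defn}

Note that $\omega(\gamma)=\ell(\gamma)$ if $\gamma$ does not cross $\supp h$. The next lemma takes the place of the collar lemma.

\begin{lem}\label{lem:uncross}
We always have $\omega(A\vee B)\leq\omega(A)+\omega(B)$. There is $\kappa<1$, depending only on $S$, such that $\omega(A\vee B)\leq\kappa\max\{\omega(A),\omega(B)\}$ whenever $A$ and $B$ cross.
\end{lem}
\begin{proof}
Both coefficients in $\omega$ decrease with $\xi$, so the first claim follows from (a) and (b). If $A$ and $B$ cross, then $\xi(A\vee B)$ exceeds $\xi(A)$ and $\xi(B)$ by (c). So the first term of $\omega(A\vee B)$ is at most $\frac14(\omega(A)+\omega(B))$. By (b), the second term is at most $\max\{\omega(A),\omega(B)\}$ times
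\[
\kappa=\max_{0\leq k<\xi(S)}\frac{1+4^{-k-1}}{1+4^{-k}},
\]
and $\frac12<\kappa<1$.
\end{proof}

\subsection{Cutting taut surfaces}
Let $\Gamma$ be a multicurve that does not cross $\supp h$. For a curve $\gamma$ that does not cross $\Gamma$, define $c_\Gamma(\gamma)$ like $c(\gamma)$, but using only the domains that do not cross $\Gamma$. We say that $(s,m,h)$ is \emph{$\Gamma$-taut} if its boundary lengths are $1$ and $\omega(\gamma)\geq c_\Gamma(\gamma)$ for all such curves, with equality on $\Gamma\cup\supp h$.

\begin{lem}\label{lem:reduce}
A $\Gamma$-taut surface is taut. A taut surface is $\Gamma$-taut for every $\Gamma\subseteq\supp h$. In both cases $c_\Gamma=c$ on the curves that do not cross $\Gamma$.
\end{lem}
\begin{proof}
Under either hypothesis, $\omega(\gamma)\leq c_\Gamma(\gamma)$ for $\gamma\in\Gamma$. Let $A=A_0$ be a domain that crosses $\Gamma$. As long as $A_{j-1}$ crosses some $\gamma_j\in\Gamma$, put $A_j=A_{j-1}\vee\gamma_j$. The complexity increases at each step, so we reach a domain $U\succ A$ that does not cross $\Gamma$. Lemma \ref{lem:uncross} gives
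\[
\omega(U)\leq\kappa\max\{\omega(A),\omega(\gamma_1),\omega(\gamma_2),\dots\}.
\]
Since $\gamma_j\prec U$, we have $\omega(\gamma_j)\leq c_\Gamma(\gamma_j)\leq\omega(U)$. Hence $\omega(U)\leq\omega(A)$.

It follows that domains crossing $\Gamma$ can be omitted from the infimum defining $c$, so $c=c_\Gamma$. If $A$ is a curve crossing $\Gamma$, we get $c(A)\leq\omega(U)\leq\omega(A)$, so the condition on $A$ is automatic.
\end{proof}

\begin{lem}\label{lem:lower}
There is $\delta>0$, depending only on $S$, such that $\omega(A)\geq\delta$ for every domain of every taut surface.
\end{lem}
\begin{proof}
We use descending induction on $\xi(A)$. First, $\omega(S)\geq\frac12 4^{-\xi(S)}$. Let $A\neq S$ have $\xi(A)\geq1$, and choose a curve $\gamma$ in $\partial A$. Every curve that meets $\gamma$ also meets $A$. Thus $c(\gamma)\leq\omega(\gamma)\leq C\omega(A)$, where $C=2\cdot4^{\xi(S)}$.

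So either $C\omega(A)\geq1$, or for every $\varepsilon>0$ there is $B\succ\gamma$ with $\omega(B)\leq C\omega(A)+\varepsilon$. In the second case $\omega(A\vee B)\leq(C+1)\omega(A)+\varepsilon$. Moreover $\xi(A\vee B)>\xi(A)$, because $\gamma\prec A\vee B$, and the inductive hypothesis applies. Finally, for a curve $\gamma$ we have $\omega(\gamma)\geq c(\gamma)$, which is bounded below by the previous cases.
\end{proof}

Therefore a taut surface is filling on the complement of $\supp h$, and the curves of $\supp h$ have length in $[\delta,1]$. By Lemma \ref{lem:reduce} with $\Gamma=\supp h$, the taut surfaces with $s=0$ are exactly the ribbon surfaces of the Introduction, with all twists still remembered.

\begin{prop}\label{prop:local}
Suppose that $h_\gamma\geq1$ for all $\gamma\in\Gamma$. Then $(s,m,h)$ is taut if and only if all curves of $\Gamma$ have length $1$ and all components of $S_\Gamma$ are taut.
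\end{prop}
\begin{proof}
By Lemma \ref{lem:reduce} it suffices to examine $\Gamma$-tautness. If $\gamma\prec B$ for some $\gamma\in\Gamma$, then $\omega(B)>1$. So these domains are irrelevant, and $c_\Gamma=1$ on $\Gamma$. Apart from the curves of $\Gamma$, the other domains that do not cross $\Gamma$ are the domains of the components of $S_\Gamma$, and they have the same weights there.
\end{proof}

\begin{es}
Let $S$ be a sphere with four holes and let $s=0$. Then $c(\gamma)=\min\{1,\max\{\frac12,\frac54h_\gamma\}\}$ if $\supp h\subseteq\{\gamma\}$. The ribbon graphs with four faces of length $1$ are the two tetrahedra whose opposite edges have lengths $a,b,c$ with $a+b+c=1$, together with their degenerations. Tautness with $h=0$ means $a,b,c\leq\frac34$. This gives two hexagons, glued into a pair of pants. Positive heights add three annuli. Forgetting the twist at height $2$ turns them into discs, and we obtain the sphere $\Mbar_{0,4}$.
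\end{es}

\subsection{The systolic model}
There is a simpler model for $s\geq1$, which also allows closed surfaces. Following \cite{CZ}, we call $(s,m,h)$ \textbf{systolic} if its boundary circles have length $1$ and $\ell(\gamma)\geq1$ for every curve, with equality when $h_\gamma>0$. By the collar lemma, curves of length at most $1$ do not cross when $s\geq1$. Hence Proposition \ref{prop:local} also holds for systolic surfaces.

\section{A deformation to the Deligne--Mumford operad}\label{sec:deform}
\subsection{Two families}
Let $\V(S)$ be either the space of taut surfaces or the space of systolic surfaces. We add to it a fibre at $s=\infty$. To do so, we embed the part $s>0$ by rescaling,
\[
(s,m,h)\mapsto(1/s,\ m/s,\ h/s),\qquad m/s\in\widehat\T(S),
\]
and we add the points $(0,m,0)$ with $m\in\underline\T(S)$. Now $\V(S)$ is a space over the interval $I=[0,\infty]$ in the taut case, and over $I=[1,\infty]$ in the systolic case.

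The \emph{face} $\V(S;\Gamma)$ is the locus where the curves of $\Gamma$ have height $2$, or are pinched if $s=\infty$. By Proposition \ref{prop:local}, cutting is a principal $\R^\Gamma$-bundle
\[
\pi_\Gamma:\V(S;\Gamma)\to\V(S_\Gamma).
\]
We write $V(S)$ for the \emph{initial fibre} of $\V(S)$, over $s=0$ or $s=1$ respectively. Let $Z(S)$ be the quotient of $V(S)$ obtained by forgetting the twists along the curves of height $2$. The image of the face of $\Gamma$ in $Z(S)$ is $Z(S_\Gamma)$, so the spaces $Z(S)/G_0(S)$ form a modular operad. In the taut case we only consider $n\geq1$.

\subsection{Local structure}
Near each point, $\V(S)$ will be described by a system of the form
\begin{equation}\label{eq:system}
\supp h\subseteq\Gamma_1,\qquad \ell(\gamma)\geq\tilde c_\gamma,\qquad h_\gamma\,(\ell(\gamma)-\tilde c_\gamma)=0\qquad(\gamma\in\Gamma_1).
\end{equation}
Here $\Gamma_1\subseteq\Gamma_2$ are multicurves, and $\tilde c_\gamma$ is the minimum of $1$ and of the weights of certain domains $B\succ\gamma$ with $\partial B\subseteq\Gamma_2\cup\partial S$. Thus $\tilde c_\gamma$ is a PL function of the heights and of the lengths of $\Gamma_2$ alone.

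\begin{lem}\label{lem:system}
Near each of its points $p$, the space $\V(S)$ is given for $s<\infty$ by a system \eqref{eq:system} that is invariant under the stabilizer of $p$. If $p$ has $s<\infty$, it is filling on $S_{\Gamma_2}$ and the curves of $\Gamma_2$ have positive length. If $p$ has $s=\infty$, then $\Gamma_1=\Gamma_2$ is its pinched multicurve.
\end{lem}
\begin{proof}
In the systolic case, take $\tilde c_\gamma=1$, and let $\Gamma_1=\Gamma_2$ consist of the curves of length $1$, or of the pinched curves. We now treat the taut case.

Let $p=(s,m,h)$ with $s<\infty$, and put $\Gamma_0=\supp h$. By Lemma \ref{lem:lower} and (F2), only finitely many domains that do not cross $\Gamma_0$ have weight at most $2$ somewhere near $(s,m)$. A taut surface near $p$ has positive heights on $\Gamma_0$, and the curves in its support have length at most $1$. So these curves belong to our finite list. By Lemma \ref{lem:reduce}, tautness near $p$ is $\Gamma_0$-tautness, which is now a finite system of conditions between continuous functions.

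Call a curve $\gamma$ \emph{tight} if $\omega(\gamma)=c(\gamma)$ at $p$. Call a domain $B$ \emph{active} if $\gamma\prec B$ and $\omega(B)=c(\gamma)$ for some tight $\gamma$. If $A$ is tight or active, then $0<\omega(A)\leq\omega(U)$ for all $U\succ A$. By Lemma \ref{lem:uncross}, no two such domains cross. So the set $\Gamma_1\supseteq\Gamma_0$ of tight curves, together with the boundary curves of the active domains, forms a multicurve $\Gamma_2$. Discarding the inequalities that are strict at $p$ leaves \eqref{eq:system}. The claims on filling and on lengths follow from Lemma \ref{lem:lower}.

Let $p$ have $s=\infty$ and pinched multicurve $\Gamma$. Near $p$, the rescaled lengths of all other curves are bounded below. So their actual lengths exceed $2\cdot4^{\xi(S)}$. These curves satisfy their inequalities strictly, and every domain having one of them in its boundary has weight greater than $1$. What remains is \eqref{eq:system} with $\Gamma_1=\Gamma_2=\Gamma$.
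\end{proof}

\begin{lem}\label{lem:solve}
Regard \eqref{eq:system} as a system in the heights and the non-negative lengths of $\Gamma_1$, with the lengths of $\Gamma_2-\Gamma_1$ as parameters. The functions
\[
x_\gamma=\ell(\gamma)-\tilde c_\gamma-h_\gamma+2\qquad(\gamma\in\Gamma_1),
\]
together with the parameters, identify its solution set PL homeomorphically with the product of $[0,\infty)^{\Gamma_1}$ and the parameter space. Moreover $x_\gamma=0$ if and only if $h_\gamma=2$. If $\Gamma_1=\Gamma_2$, all solutions have positive lengths.
\end{lem}
\begin{proof}
Given $x$, the system says that
\[
h_\gamma=(2-x_\gamma)_+,\qquad \ell(\gamma)=\tilde c_\gamma+(x_\gamma-2)_+ .
\]
A domain of complexity $\xi\geq1$ has at most $\xi+3$ boundary circles, and $\frac12 4^{-\xi}(\xi+3)\leq\frac12$. So $\tilde c$ is $\frac12$-Lipschitz in the lengths for the supremum norm. By the contraction principle there is a unique solution, and it depends continuously on $x$ and on the parameters.

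The last claim is trivial in the systolic case. In the taut case let $\Gamma'$ be the set of curves of length zero. If $\gamma\in\Gamma'$, then $\tilde c_\gamma=0$, so $\gamma\prec B$ for some $B$ with $\partial B\subseteq\Gamma'$. The components of $S_{\Gamma'}$ adjacent to $\gamma$ lie in $B$, so they contain no circle of $\partial S$. If $\Gamma'$ were not empty, this would apply to every component of $S_{\Gamma'}$, contradicting $\partial S\neq\emptyset$.
\end{proof}

\begin{lem}\label{lem:proper}
The group $G(S)$ acts properly and cocompactly on $\V(S)$.
\end{lem}
\begin{proof}
Properness is known near $s=\infty$, and for $s>0$. Suppose that $p_j\to p$ and $g_jp_j\to q$ with $s(p)=0$. By Lemma \ref{lem:system}, along a subsequence the supports $\Gamma$ of $p_j$ and $g_j\Gamma$ of $g_jp_j$ are constant. The limits are filling on the respective complements, and the curves of the supports have positive length there. By (F1) and (F2), the stabilizer of $\Gamma$ acts properly on such structures. So the $g_j$ take only finitely many values.

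For cocompactness, take a sequence $(s_j,m_j,h_j)$. If $s_j\to\infty$, we apply (F3) to the rescaled metrics. Modulo $G(S)$, a subsequence then converges to a point of $\underline\T(S)$.

If $s_j$ is bounded, use (F3) to extend $\supp h_j$ to a pants decomposition of bounded length. Modulo $G(S)$ and along a subsequence, we may assume that this decomposition and $\Gamma=\supp h_j$ are constant, and that the twists are bounded. The lengths are bounded below, by Lemma \ref{lem:lower} in the taut case. So a subsequence converges by (F1). In the systolic case the limit is clearly systolic. In the taut case the limit is filling on $S_\Gamma$, again by Lemma \ref{lem:lower}. Hence $c_\Gamma$ is continuous there by (F2), and the limit is $\Gamma$-taut. It is taut by Lemma \ref{lem:reduce}.
\end{proof}

\begin{prop}\label{prop:charts}
Let $p\in\V(S)$ have stabilizer $F$. Then $p$ has a neighbourhood that is $F$-equivariantly homeomorphic over $I$ to $J\times W$. Here $J\subseteq I$ is open, $W$ is open in $[0,\infty)^a\times\R^b$, and $F$ acts linearly, permuting the first $a$ coordinates. The faces are the loci where some of these $a$ coordinates vanish.

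The initial fibre $V(S)$ is a manifold with boundary, of dimension $6g-6+2n$. It has PL charts in the taut case and subanalytic charts in the systolic case.
\end{prop}
\begin{proof}
The group $F$ is finite by Lemma \ref{lem:proper}. We first show that $s$ and the lengths of $\Gamma_2$ are part of an equivariant coordinate system, with linear action, on the ambient space of structures with boundary lengths $1$.

For $0<s<\infty$ these functions form a smooth equivariant submersion, so we can linearize the action.

For $s=0$, the ambient space is locally a principal $\R^{\Gamma_2}$-bundle over a space $\mathcal B$ of filling structures on $S_{\Gamma_2}$, by (F1). Averaging a section over $F$ trivializes this bundle equivariantly. By (F2), $\mathcal B$ is equivariantly homeomorphic to the product of $[0,\infty)$ with its fibre at $s=1$, in a way that preserves the lengths of $\Gamma_2$. This reduces us to the smooth case.

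For $s=\infty$ we argue in the same way in $\widehat\T(S)$, with $u=1/s$ and the rescaled lengths. The base of the twist bundle is now a smooth manifold with corners, on which these functions form a submersion.

If $s<\infty$, Lemmas \ref{lem:system} and \ref{lem:solve} allow us to replace the lengths and heights of $\Gamma_1$ by the coordinates $x_\gamma$. This gives the required chart. If $s=\infty$, we use the coordinates $ux_\gamma$. For $u>0$ every small value of these is attained exactly once, by Lemma \ref{lem:solve}. Since $|ux_\gamma-u\ell(\gamma)|\leq2u$, they extend to $u=0$ as the lengths of $\Gamma_1$ in $\underline\T(S)$, and the extension is a homeomorphism.

For the last claim, make the same substitution in the coordinates (F1) of a pants decomposition containing $\Gamma_2$.
\end{proof}

\subsection{A trivialization compatible with gluing}
We need the following topological form of Ehresmann's theorem.

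\begin{thm}[Siebenmann, Palais]\label{thm:SP}
Let a compact Lie group $K$ act on a compact metrizable space $E$, and let $E\to I$ be an invariant map to a closed interval. Suppose that every orbit has a neighbourhood equivariantly homeomorphic over $I$ to $J\times(K\times_FW)$, with $F$ finite and $J$, $W$ as in Proposition \ref{prop:charts}. Then $E$ is equivariantly homeomorphic over $I$ to the product of $I$ and a fibre.
\end{thm}

Indeed, $E/K\to I$ is a proper topological submersion. Its fibres are locally conelike when stratified by orbit type and boundary, and the product charts respect the strata. By Siebenmann's bundle theorem, in the form that respects subspaces \cite[Sections 4 and 6]{Si}, it has a trivialization that preserves the strata. This lifts to $E$ by Palais' covering homotopy theorem \cite[Section II.7]{Br}.

\begin{thm}\label{thm:iso}
For both models there are natural homeomorphisms $V(S)\to\underline\T(S)$ that are compatible with disjoint unions, preserve the faces, and commute with the cutting maps. They induce natural bijections $Z(S)\to\Tbar(S)$ and an isomorphism of modular operads of topological orbifolds
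\[
Z(S)/G_0(S)\cong\Mbar_{g,n}.
\]
Here $n\geq1$ for the taut ribbon model, and $n\geq0$ for the systolic model.
\end{thm}
\begin{proof}
Put $T=\R/\Z$. Let $\tilde\V(S)\to\V(S)$ be the principal $T^{\partial S}$-bundle that records a point on each boundary circle, or a direction at each cusp if $s=\infty$. Define $\tilde V(S)$ and the faces $\tilde\V(S;\Gamma)$ accordingly. Gluing the marked points to each other gives
\begin{equation}\label{eq:glue}
\tilde\V(S;\Gamma)/\Z^\Gamma=\tilde\V(S_\Gamma)/T^\Gamma,
\end{equation}
where $T^\Gamma$ slides each pair of glued points together.

Identify $I$ with $[0,1]$. A \emph{trivialization} is a homeomorphism $I\times\tilde V(S)\to\tilde\V(S)$ over $I$ that is the identity on the initial fibre. By induction on $\xi(S)$ we construct natural $T^{\partial S}$-equivariant trivializations $\Phi^S$ that preserve the faces and are compatible with \eqref{eq:glue}. For disconnected surfaces we take products. By naturality it is enough to treat one connected surface of each type, equivariantly under $T^{\partial S}\rtimes G(S)$.

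\emph{The boundary.} For $\Gamma\neq\emptyset$, the trivialization $\Phi^{S_\Gamma}$ descends to the right side of \eqref{eq:glue}. It then lifts uniquely to a trivialization of the covering space $\tilde\V(S;\Gamma)$. By uniqueness of lifts and the inductive hypothesis, these trivializations agree on intersections of faces and are jointly equivariant. The faces form a locally finite closed cover of the boundary. So we obtain an equivariant trivialization $\Psi$ of the fibrewise boundary of $\tilde\V(S)$.

\emph{The interior.} Choose a torsion free normal subgroup $G'$ of finite index in $G(S)$, contained in $G_0(S)$. By Lemma \ref{lem:proper}, the group $G'$ acts freely on $\tilde\V(S)$ with compact quotient. The compact Lie group $K=T^{\partial S}\rtimes G(S)/G'$ acts on this quotient. The charts of Proposition \ref{prop:charts} can be taken equivariantly contractible, so the torus bundle over each of them is pulled back from a fixed point. Hence Theorem \ref{thm:SP} applies. Lifting its conclusion gives an equivariant trivialization $\Theta$ of $\tilde\V(S)$, which preserves the boundary by invariance of domain.

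\emph{The correction.} The maps $\psi_t=\Theta_t^{-1}\Psi_t$ form an equivariant isotopy of $\partial\tilde V(S)$ that starts at the identity. Put $r=\max_\gamma(h_\gamma-1)_+$. By Proposition \ref{prop:local}, rescaling the numbers $(h_\gamma-1)_+$ identifies $\{r>0\}$ with an invariant collar $\partial\tilde V(S)\times(0,1]$. Extend $\psi_t$ to this collar by
\[
(y,r)\mapsto\big(\psi_{t(2r-1)_+}(y),\,r\big),
\]
and by the identity elsewhere. Then $\Phi^S_t=\Theta_t\psi_t$ is equivariant and restricts to $\Psi_t$ on the boundary. This completes the induction.

Dividing $\Phi^S_1$ by $T^{\partial S}$ gives the homeomorphism $V(S)\to\underline\T(S)$. It commutes with cutting, so it preserves the relation that forgets twists on the faces. The induced bijection $Z(S)\to\Tbar(S)$ is natural and commutes with the inclusions of strata. It is a homeomorphism on the orbifold charts, since on both sides these are obtained by dividing by Dehn twists and collapsing the twist circles.
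\end{proof}

\section{An operad built from dual cells}\label{sec:cells}
\subsection{A decomposition by simplices and discs}
We work in either model. Let $Y(S)\subseteq V(S)$ be the locus where all heights are at most $1$. Let $Y(S;\Gamma)\subseteq Y(S)$ be the locus where the curves of $\Gamma$ have height $1$. By Proposition \ref{prop:local}, cutting is a principal $\R^\Gamma$-bundle $\pi_\Gamma:Y(S;\Gamma)\to Y(S_\Gamma)$, and
\[
V(S)=\bigcup_\Gamma\, Y(S;\Gamma)\times[1,2]^\Gamma .
\]
In the taut model these spaces are rational polyhedra and the maps are PL, by (F1) and Lemma \ref{lem:system}. In the systolic model they are subanalytic.

By induction on $\xi$, we choose natural triangulations of $Y(S)$ for connected $S$, with the following property:
\begin{quote}
for each cell $\tau$ of $Y(S_\Gamma)$, the set $\pi_\Gamma^{-1}(\bar\tau)$ is a subcomplex of $Y(S)$.
\end{quote}
The cells of $Y(S_\Gamma)$ are products of simplices. Such triangulations exist because $Y(S)/G(S)$ is compact and there are finitely many orbits of pairs $(\Gamma,\tau)$. One triangulates the quotient compatibly with these subsets and with the orbit types, linearly or subanalytically \cite{Hi}, and then lifts. At each stage we finish with a barycentric subdivision.

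Let $P(S)$ be the set of pairs $q=(\Gamma,\tau)$, with $\tau$ a cell of $Y(S_\Gamma)$. Put
\[
N(q)=\pi_\Gamma^{-1}(\bar\tau)\times[1,2]^\Gamma\subseteq V(S),
\]
and let $e(q)$ be its image in $Z(S)$. The images of the sets $\pi_\Gamma^{-1}(\tau)\times(1,2]^\Gamma$ partition $Z(S)$. By the choice of triangulations, each $e(q)$ is a union of such images. We order $P(S)$ by inclusion of the $e(q)$. Explicitly, $(\Gamma',\tau')\leq(\Gamma,\tau)$ if $\Gamma'\subseteq\Gamma$ and $\tau'$ lies in the preimage of $\bar\tau$ under cutting along $\Gamma-\Gamma'$. We note that:
\begin{itemize}
\item $P(S\sqcup S')=P(S)\times P(S')$;
\item $P(S_\Gamma)$ is the upper set of $P(S)$ formed by the pairs whose multicurve contains $\Gamma$;
\item each set $P(S)_{\geq q}$ is finite.
\end{itemize}
We write $|P|$ for the order complex of a poset $P$.

\begin{lem}\label{lem:order}
There are natural bijections $\beta:|P(S)|\to Z(S)$, continuous on every simplex, that are compatible with disjoint unions and with the inclusions $Z(S_\Gamma)\subseteq Z(S)$.
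\end{lem}
\begin{proof}
Let $\tau$ be a simplex of $Y(S')$, with $S'$ connected. The sections of the torus bundle of boundary points over $\bar\tau$, taken up to constant rotations, form a real affine space. The finite stabilizer of $\tau$ has a fixed point in it. So we can choose such a class of sections naturally for all $\tau$.

For $q=(\Gamma,\tau)$, we measure the twists along $\Gamma$ between the chosen sections on the two sides. This identifies
\[
e(q)=\bar\tau\times C^\Gamma,\qquad C=(\R\times[1,2])/(\R\times\{2\}),
\]
canonically up to translations of $\R$. For $\lambda\in[0,1]$, let $\rho_\lambda$ be the map that contracts $\bar\tau$ linearly towards its barycentre by the factor $\lambda$, multiplies each $2-h_\gamma$ by $\lambda$, and fixes the twists. These maps exhibit $e(q)$ as a cone on $\bigcup_{q'<q}e(q')$.

The complex $|P_{\leq q}|$ is the cone on $|P_{<q}|$. So we can define $\beta$ by coning, by induction on the dimension of $e(q)$. It is bijective, natural and continuous on simplices. On a product $e(q)\times e(q')$, the contraction $\rho_\lambda$ is the product of the contractions, and the same holds for order complexes. On the slice where the curves of a submulticurve have height $2$, it restricts to the contraction of the cut surface. Both compatibilities follow by the same induction.
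\end{proof}

\subsection{The dual cells}
For $p\in P(S)$, define the \textbf{dual cell} $D(p)=\beta(|P(S)_{\geq p}|)$. Put $d=6g-6+2n$.

\begin{lem}\label{lem:ball}
If $p=(\Gamma,\tau)$, then $D(p)$ is a closed ball of dimension $d-2|\Gamma|-\dim\tau$, with boundary $\beta(|P(S)_{>p}|)$.
\end{lem}
\begin{proof}
The poset $P(S)_{\geq p}$ is the product of the posets $P(S_v)_{\geq(\emptyset,\tau_v)}$ over the components $S_v$ of $S_\Gamma$. So we may assume that $p=(\emptyset,\sigma)$. It suffices to show that $|P_{>p}|$ is a sphere of dimension $d-\dim\sigma-1$.

Give $V(S)$ the polyhedral structure formed by the products of $[1,2]^{\Gamma'}$ with the simplices of $Y(S;\Gamma')$, and by their faces. Then $V(S)$ is a PL manifold, and each $N(q)$ is a subcomplex. For $q=(\Gamma',\tau')$, the subcomplex $N(q)\cong\bar\tau'\times\R^{\Gamma'}\times[1,2]^{\Gamma'}$ is a PL manifold with boundary. In the taut model these statements follow directly from Proposition \ref{prop:charts}. In the systolic model we also use the theorem of Shiota and Yokoi that subanalytically homeomorphic polyhedra are PL homeomorphic \cite{SY}.

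The simplex $\sigma$ lies in the interior of $V(S)$, so its link $L$ is a PL sphere of dimension $d-\dim\sigma-1$. For $q>p$, the simplex $\sigma$ lies in the boundary of $N(q)$, so its link $L_q$ in $N(q)$ is a PL ball. Near $\sigma$, the boundary of $N(q)$ is the union of the $N(q')$ with $q'<q$. Hence $\partial L_q$ is the union of the $L_{q'}$ with $p<q'<q$, and the interiors of the $L_q$ partition $L$. So the balls $L_q$ form a regular CW-decomposition of $L$ with face poset $P_{>p}$. Therefore $|P_{>p}|\cong L$.
\end{proof}

\begin{thm}\label{thm:cells}
The orbifolds $\Mbar_{g,n}$, for all $g,n\geq0$ with $2g-2+n>0$, admit an operadic family of cell decompositions. For the collection with $n\geq1$, there is such a family whose cells are the dual cells of rational triangulations of the polyhedra of taut ribbon surfaces.

In genus zero these are regular CW-decompositions of the spaces $\Mbar_{0,n+1}$. They are invariant under $\Sigma_{n+1}$, and each $\circ_i$ maps a product of cells homeomorphically onto a cell. In particular the conjecture of Rossi and Salvatore holds.
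\end{thm}
\begin{proof}
Transport the dual cells to $\Tbar(S)$ by Theorem \ref{thm:iso}. We use the systolic model for the first claim and the taut model for the second.

An open simplex $q_0<\dots<q_k$ of $|P(S)|$ lies in the interior of $D(q_0)$ and of no other dual cell. So the open dual cells partition $\Tbar(S)$. By Lemma \ref{lem:ball}, their closures are balls whose boundaries are finite unions of cells of lower dimension. There are finitely many orbits. The stabilizer of $p=(\Gamma,\tau)$ is finite modulo $\Z^\Gamma$, and $\Z^\Gamma$ acts trivially on $D(p)$. By Lemma \ref{lem:order}, the inclusion of $Z(S_\Gamma)$ identifies $\prod_vD(p_v)$ with the dual cell of the element $(p_v)_v\in P(S_\Gamma)\subseteq P(S)$. So the family is operadic.

In genus zero it remains to show that each closed cell embeds in the quotient by $G_0(S)$. Every dual cell lies in some $D(p)$ with $p=(\emptyset,\sigma)$. So it suffices to show that $q\geq p$ and $\phi q\geq p$, with $\phi\in G_0(S)$, imply $\phi q=q$.

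Write $q=(\Gamma,\tau)$. The curves of $\Gamma$ and of $\phi\Gamma$ all have height $1$ on $\sigma$, so they do not cross. In genus zero, two non-crossing curves that induce the same partition of $\partial S$ are equal. Hence $\phi$ fixes each curve of $\Gamma$ and acts on $S_\Gamma$ through $G_0(S_\Gamma)$. This group is torsion free, so it acts freely on $Y(S_\Gamma)$. The closed cells $\bar\tau$ and $\phi\bar\tau$ both contain $\pi_\Gamma(\sigma)$. Because of the barycentric subdivision, a closed cell contains no two distinct points of one orbit. Therefore $\phi$ acts trivially on $Y(S_\Gamma)$, and $\phi q=q$.
\end{proof}

\section{Chain level Koszul duality}\label{sec:koszul}
In this section the coefficients are $\Q$, or $\Z$ if we restrict to genus zero. We use either model. Let $C_*^{cell}(\Mbar_{g,n})$ be the $G_0(S)$-coinvariants of the chain complex spanned by the oriented dual cells. By Theorem \ref{thm:cells}, these finite dimensional complexes form a dg modular operad $C_*^{cell}(\Mbar)$.

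\subsection{A chain model for the Deligne--Mumford operad}
\begin{thm}\label{thm:model}
There is a quasi-isomorphism of modular operads from $C_*^{cell}(\Mbar)$ to the normalized singular chains of the coarse moduli spaces.
\end{thm}
\begin{proof}
Send $D(p)$ to the signed sum of its top simplices $p=q_0<\dots<q_k$, with the vertices in this order. This chain map is natural, so it descends to coinvariants. Maximal chains in a product of posets are shuffles of maximal chains. Hence the map takes products of cells to Eilenberg--Zilber products, and it is a map of modular operads.

Now filter both sides by skeleta. If a finite group $F$ acts on a cell $D$, then $H_*(D/F,\partial D/F;\Q)=H_*(D,\partial D;\Q)_F$. In genus zero $F$ is trivial. So the map is a quasi-isomorphism.
\end{proof}

\subsection{A chain model for the Gravity operad}
Let $grav(g,n)$ be the $G_0(S)$-coinvariants of the simplicial chains of $Y(S)$. Let $\gamma$ be a curve and $\tau$ an oriented cell of $Y(S_\gamma)$. Then $\pi_\gamma^{-1}(\bar\tau)/\Z$ is an oriented circle bundle over $\bar\tau$, and it is a union of simplices. Sending $\tau$ to its fundamental chain defines \emph{twist gluing} maps of degree one,
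\begin{gather*}
grav(g_1,n_1+1)\otimes grav(g_2,n_2+1)\to grav(g_1+g_2,n_1+n_2),\\
grav(g,n+2)\to grav(g+1,n).
\end{gather*}
They anticommute with the differential. They also anticommute with each other, because the two orders of gluing give the same torus bundle with opposite orientations. So $grav$ is a twisted modular operad in the sense of \cite{GK}.

Truncating heights at $1$ is a natural deformation retraction $V(S)\to Y(S)$ that commutes with cutting. By Theorem \ref{thm:iso}, the homology of $grav$ is therefore $H_*(\M_{g,n})$ with the twist gluing of \cite{KSV}. This is the Gravity modular operad, up to regrading.

\begin{defn}
The \textbf{bar construction} of $grav$ is
\[
\mathbf B(grav)(g,n)=\bigoplus_{\mathsf G}\Big(\bigotimes_{v\in\mathsf G}grav(g_v,n_v)\Big)_{\operatorname{Aut}\mathsf G}\big[2|E(\mathsf G)|\big].
\]
The sum runs over the stable graphs of type $(g,n)$, and $[k]$ raises degrees by $k$. The differential is the internal one plus the sum of the contractions of single edges by twist gluing. The linear dual $\mathbf D(grav)$ is a modular operad whose compositions, of degree $-2$, are adjoint to cutting an edge. Up to regrading, it is the Feynman transform of \cite{GK}.
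\end{defn}

\begin{thm}[chain level Koszul duality]\label{thm:koszul}
There is an isomorphism of dg modular operads
\[
C_*^{cell}(\Mbar_{g,n})\cong\mathbf D(grav)(g,n)\,[6g-6+2n].
\]
In particular, $C_*^{cell}(\Mbar)$ is quasi-free on the cells contained in the open moduli spaces, and its differential adds at most one edge.
\end{thm}
\begin{proof}
For $q=(\Gamma,\tau)$ we have $e(q)/\Z^\Gamma=\bar\tau\times(D^2)^\Gamma$. These are the cells of a second decomposition of $\Mbar_{g,n}$. The $G_0(S)$-orbits of multicurves are the stable graphs. The stabilizer of $\Gamma$ modulo $\Z^\Gamma$ is an extension of $\operatorname{Aut}\mathsf G$ by $G_0(S_\Gamma)$. So the chains of this second decomposition are $\mathbf B(grav)(g,n)$ as a graded module.

The boundary of $\bar\tau\times(D^2)^\Gamma$ has two kinds of terms. The term $\partial\bar\tau$ gives the internal differential. The boundary of the disc indexed by $\gamma$ gives the circle bundle over $\bar\tau$, which is the twist gluing along $\gamma$. So the differentials agree as well. Hence $\mathbf D(grav)(g,n)$ is the complex of $G_0(S)$-invariant cochains on the oriented elements of $P(S)$.

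Orient $D(q)$ so that it meets $e(q)$ positively for the complex orientation. If $q^\vee$ denotes the cochain dual to $q$, define
\[
D(q)\longmapsto\sum_{\phi\in G_0(S)/\Z^\Gamma}\phi\,q^\vee .
\]
This is the Poincar\'e duality map for dual cells. The incidence number of $D(q)$ in $\partial D(p)$ equals that of $e(p)$ in $\partial e(q)$, up to the usual sign depending on the dimension. Summing over $G_0(S)$ modulo twists shows that the map commutes with differentials. It shifts degrees by $6g-6+2n$, by Lemma \ref{lem:ball}. On each orbit it multiplies by the order of the finite stabilizer, and both sides vanish if the stabilizer reverses the orientation. So it is an isomorphism.

Finally, gluing two marked points sends a product of dual cells to the dual cell of the same pair, viewed in $P(S)$. The complex orientation is the product of the complex orientations of the stratum and of the normal disc, which are even dimensional. Evaluated on $q$, the image of a glued cell is the sum over all ways of obtaining $q$ by that gluing. This is the composition in $\mathbf D(grav)$.
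\end{proof}

\begin{rem}
The boundary of $Y(S)$ is the union of the faces $Y(S;\gamma)$, and each of them is the twist gluing of $Y(S_\gamma)$. So the fundamental chains of the spaces $Y(S)$ solve the geometric master equation of closed string field theory (see \cite{CZ}) in $grav$. In the taut model this solution is polyhedral in every genus.
\end{rem}

\end{document}
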